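\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE Host's equidistribution theorem\\[2pt] in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract}

\bigskip

We study typical points of measures on $\FF_q((1/t))/\FF_q[t]$ that are invariant under multiplication by a polynomial $P$. If the measure is totally ergodic and has positive entropy, almost every point is normal in any given base, algebraic or transcendental, that is multiplicatively independent of $P$ and satisfies a field-theoretic condition. For polynomial bases these two conditions are necessary and sufficient. For non-degenerate measures of completely positive entropy, we also show that an irrational dilation of a typical point is normal in all polynomial bases. The proofs combine a martingale approximation, an integration over a $p$-adic frequency and entropy estimates. Applications are given to series with independent digits and to individual orbits of linear cellular automata.

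\section{Introduction}

Cassels \cite{Cas} and Schmidt \cite{Sch} discovered that a random number with missing digits in base $a$ is normal in the bases $b$ that are multiplicatively independent of $a$. Host \cite{Host} showed that only entropy matters: if $\mu$ is invariant and ergodic under $x\mapsto ax \bmod 1$ and has positive entropy, then $\mu$-almost every point is normal in base $b$. He assumed $a$ and $b$ coprime. This was relaxed by Lindenstrauss \cite{Lin}, and replaced by multiplicative independence by Hochman and Shmerkin \cite{HS}; see also the short proof of Hochman \cite{Hoch}.

The same question arises for Laurent series over a finite field, where integers are replaced by polynomials. Multiplication by $t$ is then a shift, and multiplication by another polynomial is a linear cellular automaton. Most of the literature concerns the averaged form of this case, known as asymptotic randomization (see the survey \cite{PivS}). Miyamoto \cite{Miy} and Lind \cite{Lind} treated independent digits, for which Cai and Luo \cite{CL} also proved laws of large numbers. Later results assume that the Fourier coefficients of $\mu$ decay in a suitable way, as under the harmonic mixing condition of Pivato and Yassawi \cite{PY,PY2}. This is also the setting of Hellouin de Menibus, Salo and Theyssier \cite{HST} and of Sablik and Sep\'ulveda \cite{SS}. Pivato \cite{Piv} showed that positive entropy by itself does not imply randomization. Entropy has been used to classify measures invariant under \emph{both} maps, by Host, Maass and Mart\'{\i}nez \cite{HMM} and Einsiedler \cite{Ein}. To our knowledge, no analogue of Host's theorem has been available, even for the pair $t$, $t+1$.

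There is a reason why the real proofs do not carry over. They use the fact that the powers of $b$, once normalized by powers of $a$, fill out an interval, or an open set of $a$-adic integers. In characteristic $p$ one has $(1+w)^{p^k}=1+w^{p^k}$, and the normalized powers lie in a compact set of dimension zero. Moreover, the literal analogue of the theorem is false for every pair of polynomials.

In this paper we find the correct statement and prove it. We determine exactly the pairs of polynomials for which it holds, and we allow the second base to be a Laurent series that need not be algebraic. The first step is a martingale approximation, as in \cite{HS,Hoch}. Its remainder is controlled by integrating over the frequency, a device used in \cite{Hoch} and, for Fourier transforms of stationary sequences, in \cite{CMP}. The remainder is governed by certain eigenfunctions for the modifications of finitely many digits. Comparing eigenvalues through their eigenfunctions is classical in non-singular ergodic theory \cite{HMP}. The new point is an entropy count showing that these eigenfunctions are zero at almost every frequency, apart from an explicit algebraic obstruction. No measure classification theorem is used. The argument gives no rate of convergence, and we prove the necessity of the field condition only for polynomial bases.

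The results are stated in Section \ref{sres} and proved in Section \ref{sproofs}. Section \ref{sex} contains examples, and the Appendix collects the auxiliary facts.

\section{Main results}\label{sres}

Let $q$ be a power of a prime $p$. Put $R=\FF_q[t]$ and $K=\FF_q((1/t))$, with $|x|=q^{\deg x}$. Each $x\in K$ is written $x=[x]+\{x\}$ with $[x]\in R$ and $|\{x\}|<1$. We identify the compact group $\TT=K/R$ with $\{x\in K:|x|<1\}$, and denote its Haar probability by $\lambda$. A sequence in $\TT$ is \emph{equidistributed} if its empirical measures converge weakly to $\lambda$.

For $|\beta|>1$ let $T_\beta x=\{\beta x\}$. We call $x\in K$ \emph{normal in base $\beta$} if $(T_\beta^n\{x\})_{n\ge1}$ is equidistributed. The map $T_\beta$ generates the $\beta$-expansions of \cite{Sche}. When $\beta$ is a polynomial, $T_\beta^nx=\{\beta^nx\}$.

For $\xi,x\in K$, let $\pair{\xi}{x}\in\FF_p$ be the trace of the coefficient of $t^{-1}$ in $\xi x$. Write $e(a)=\exp(2\pi i a/p)$ for $a\in\FF_p$. The characters of $\TT$ are the maps $x\mapsto e(\pair{A}{x})$, $A\in R$.

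We fix a polynomial $P$ of degree $d\ge1$, and consider the closed subfield
\[
K_P=\FF_p((1/P))\subset K .
\]
We say that $\beta$ is \emph{multiplicatively independent} of $P$ if $\beta^m\ne P^c$ for all integers $m,c\ge1$. A $T_P$-invariant probability $\mu$ is \emph{totally ergodic} if it is ergodic for every power of $T_P$. We call it \emph{non-degenerate} if, for every $A\in R\setminus\{0\}$, the process $(\pair{A}{T_P^nx})_{n\ge0}$ has positive entropy under $\mu$.

\begin{theorem}\label{th1}
Let $\mu$ be $T_P$-invariant and totally ergodic. Let $\beta\in K$, $|\beta|>1$, be multiplicatively independent of $P$. Assume one of the following conditions:
\begin{itemize}
\item[(a)] $\mu$ has positive entropy and $K_P(\beta^m)=K$ for every $m\ge1$;
\item[(b)] $\mu$ is non-degenerate.
\end{itemize}
Then $\mu$-almost every $x$ is normal in base $\beta$. Moreover, for each $\gamma\in K\setminus\{0\}$, the sequence $(\{\gamma\beta^nx\})_{n\ge1}$ is equidistributed for $\mu$-almost every $x$.
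\end{theorem}

If $q=p$ and $P=t$, then $K_P=K$ and the field condition is void. In general it depends only on $P$ and $\beta$. The next result shows that the hypotheses are the right ones.

\begin{theorem}\label{th2}
For non-constant $P,Q\in R$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $T_P$-invariant, totally ergodic probability $\mu$ of positive entropy, $\mu$-almost every point is normal in base $Q$.
\item[(ii)] $Q$ is multiplicatively independent of $P$, and $\FF_p(P,Q^m)=\FF_q(t)$ for every $m\ge1$.
\end{itemize}
On the other hand, for every pair $P,Q$ there is a $T_P$-invariant ergodic probability of positive entropy under which almost no point is normal in base $Q$.
\end{theorem}

Under a stronger hypothesis on $\mu$, a single dilation produces normality in all polynomial bases, including $P$ itself. Recall that $\mu$ has \emph{completely positive entropy} if its Pinsker $\sigma$-field is trivial. Such a measure is non-degenerate exactly when no non-trivial character is almost surely constant.

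\begin{theorem}\label{th3}
Let $\mu$ be $T_P$-invariant, non-degenerate and of completely positive entropy. Let $\gamma\in K\setminus\FF_q(t)$. Then, for $\mu$-almost every $x$, the series $\gamma x$ is normal in every non-constant polynomial base.
\end{theorem}

For irrational dilations of real Cantor sets, normality in the original base is due to Dayan, Ganguly and Weiss \cite{DGW}. Theorem \ref{th3} does not extend to all totally ergodic non-degenerate measures; see Section \ref{sdil}.

\section{Proofs}\label{sproofs}

\noindent\textbf{Proof of Theorem \ref{th1}.} Let $\cA$ be the set of polynomials of degree less than $d$, and $r=\dim_{\FF_p}\cA$. Expansion in base $P$ shows that an $\FF_p$-basis of $\cA$ is a basis of $R$ over $\FF_p[P]$ and of $K$ over $K_P$. It is therefore also a basis of $\FF_q(t)$ over $\FF_p(P)$.

We work on the natural extension $(\cA^{\ZZ},\PP,\theta)$. The coordinates $X_j$ form a stationary sequence, $X_j\circ\theta=X_{j+1}$, and $X=\sum_{j\ge1}X_jP^{-j}$ has law $\mu$. Put $\cF_n=\sigma(X_j,j\le n)$ and $\cF_{-\infty}=\bigcap_n\cF_n$. The entropy of $\mu$ is $h=H(X_1|\cF_0)$. Measurability is understood up to null sets.

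For $n\in\ZZ$ and $\xi\in K$ let
\[
B_n=\{\eta\in K:|\eta|<|P|^n\},\qquad Z_n(\xi)=\sum_{j>n}\pair{\xi}{X_jP^{-j}} .
\]
If $\xi\in B_m$ and $j>m$, then $|\xi X_jP^{-j}|\le q^{-2}$ and the $j$-th term vanishes. So the sum is finite, $Z_n(\xi)$ is $\FF_p$-linear in $\xi$, and $Z_0(\xi)=\pair{\xi}{X}$. We shall constantly use the following facts:
\begin{align}
&\text{if $\xi\in B_m$, then $Z_n(\xi)$ is $\cF_m$-measurable, and is $0$ for $n\ge m$;}\label{Z1}\\
&\text{if $n\le m$, then $Z_n(\xi)-Z_m(\xi)$ is $\cF_m$-measurable;}\label{Z2}\\
&Z_{n+j}(P^j\xi)=Z_n(\xi)\circ\theta^j\quad\text{for all } j\in\ZZ .\label{Z3}
\end{align}
For $a\in\cA$ we have $Z_0(a)=\pair{a}{X_1/P}$. The symmetric form $(a,a')\mapsto\pair{a}{a'/P}$ on $\cA$ is non-degenerate, as one sees by taking for $a$ a suitable monomial of degree $d-1-\deg a'$. Hence
\begin{equation}\label{Z4}
\text{the variables $Z_0(a)$, $a\in\cA$, determine $X_1$.}
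\end{equation}

The algebraic obstruction is the set
\[
W=\{\xi\in K:\ Z_n(\xi)\text{ is $\cF_n$-measurable for every }n\in\ZZ\}.
\]
It is an $\FF_p$-subspace, it is closed by \eqref{Z1}, and $PW=W$ by \eqref{Z3}. Thus $W$ is a $K_P$-subspace of $K$. By \eqref{Z4}, $W\ne K$ when $h>0$.

Next define
\[
M_n(\xi)=e(-Z_n(\xi))\,\EE\big(e(Z_n(\xi))\,\big|\,\cF_n\big).
\]
This is the orthogonal projection of the constant $1$ onto $e(-Z_n(\xi))\LL^2(\cF_n)$. By \eqref{Z2} these closed subspaces decrease as $n\to-\infty$. Hence $M_n(\xi)$ converges in $\LL^2$ to an element $M(\xi)$ of their intersection. We have $|M(\xi)|\le1$, and
\begin{equation}\label{eigen}
e(Z_n(\xi))M(\xi)\ \text{ is $\cF_n$-measurable for every }n .
\end{equation}
In particular $|M(\xi)|$ and $M(\xi)^p$ are $\cF_{-\infty}$-measurable.

Finally, if $|u-1|<1$ then $|u^{p^k}-1|\le q^{-p^k}$. So $u^z$ is defined by continuity for $z$ in the ring $\ZZ_p$ of $p$-adic integers, and
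\begin{equation}\label{padic}
|u^z-u^{z'}|\le q^{-p^k}\quad\text{whenever } z\equiv z' \pmod{p^k}.
\end{equation}
We equip $\ZZ_p$ with its Haar probability $dz$.

The theorem is a consequence of the three propositions below. Only the second one requires ergodicity.

\begin{proposition}\label{pmart}
Let $\xi,u\in K$ with $|u-1|<1$, and let $c\ge1$ be an integer. Assume that $M(\xi u^z)=0$ for almost every $z\in\ZZ_p$. Then, for any $\cF_0$-measurable variables $V_n$ with $|V_n|\le1$,
\[
\frac1N\sum_{n=1}^NV_n\,e\big(Z_0(\xi P^{cn}u^n)\big)\to0\quad\PP\text{-a.s.}
\]
\end{proposition}

\begin{proposition}\label{pdich}
Assume that $\theta$ is totally ergodic. Let $\xi,u\in K$ with $0<|u-1|<1$. Then, for almost every $z\in\ZZ_p$, either $M(\xi u^z)=0$ or $\xi u^z\in W$.
\end{proposition}

\begin{proposition}\label{prat}
Let $S$ be the set of $\xi\in K$ for which there is an $\FF_p$-valued variable $U$ such that $U-Z_n(\xi)$ is $\cF_n$-measurable for every $n$. Then $S\subset W+\FF_q(t)$, and $W$ is spanned over $K_P$ by $W\cap R$. In particular, $W=\{0\}$ if $\mu$ is non-degenerate.
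\end{proposition}

Assuming these results, put $m=d(q-1)$, $c=(q-1)\deg\beta$ and $u=\beta^mP^{-c}$. Then $u$ has degree $0$ and leading coefficient $1$, and $u\ne1$ by multiplicative independence. Let $\xi\neq0$. We claim that the closed set
\[
\Sigma=\{z\in\ZZ_p:\xi u^z\in W\}
\]
is negligible. Under (b) it is empty, by Proposition \ref{prat}. Under (a), suppose that it has positive measure. By Lebesgue's density theorem, it has relative measure greater than $1-1/r$ in a coset of $s\ZZ_p$, for some $s=p^k$. It therefore contains a progression $z,z+s,\dots,z+(r-1)s$. Since $[K:K_P]=r$, the elements $1,u^s,\dots,u^{(r-1)s}$ span $K_P(u^s)=K_P(\beta^{ms})=K$ over $K_P$. Thus $W\supset\xi u^zK=K$, which contradicts $h>0$.

By Proposition \ref{pdich}, $M(\xi u^z)=0$ for almost every $z$. We now apply Proposition \ref{pmart} to $\xi,\xi\beta,\dots,\xi\beta^{m-1}$, splitting $n$ according to its residue modulo $m$. For every $\xi\ne0$, and all $V_n$ as in that proposition, we obtain
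\begin{equation}\label{weyl}
\frac1N\sum_{n=1}^NV_n\,e\big(\pair{\xi\beta^n}{X}\big)\to0\quad\PP\text{-a.s.}
\end{equation}
For $A\in R$ we have $\pair{A}{\{\gamma\beta^nx\}}=\pair{A\gamma\beta^n}{x}$. So \eqref{weyl} with $V_n=1$ and Weyl's criterion give the last assertion of the theorem.

To prove normality, let $A_0\in R\setminus\{0\}$ and $A_{n+1}=[\beta A_n]$. For $x\in\TT$ and $A\in R$ we have $\pair{A}{T_\beta x}=\pair{[\beta A]}{x}$, and hence $\pair{A_0}{T_\beta^nx}=\pair{A_n}{x}$. Since
\[
A_{n+1}\beta^{-n-1}-A_n\beta^{-n}=-\{\beta A_n\}\beta^{-n-1},
\]
the sequence $A_n\beta^{-n}$ has a limit $\xi$, and $|A_n-\xi\beta^n|<1$ for all $n\ge 0$. In particular $\xi\ne0$ and $\pair{A_n}{x}=\pair{\xi\beta^n}{x}$. So \eqref{weyl} applies again. We now turn to the propositions.

\bigskip

\noindent\textbf{Proof of Proposition \ref{pmart}.} Take $m\ge0$ with $\xi\in B_m$, and fix $L\ge1$. By \eqref{Z1}, the variable $Y_n=V_ne(Z_0(\xi P^{cn}u^n))$ is $\cF_{cn+m}$-measurable. Put
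\[
\Delta_n=Y_n-\EE(Y_n|\cF_{cn-L}).
\]
If $c\ell\ge m+L$, then along each residue class modulo $\ell$ the $\Delta_n$ are bounded martingale differences. Hence $N^{-1}\sum_{n\le N}\Delta_n\to0$ a.s.

For $cn\ge L$, relations \eqref{Z2} and \eqref{Z3} give
\[
|\EE(Y_n|\cF_{cn-L})|\le|M_{-L}(\xi u^n)|\circ\theta^{cn}.
\]
By \eqref{Z1} and \eqref{padic}, $M_{-L}(\xi u^z)$ depends only on $z$ modulo some $p^k$. Apply Birkhoff's theorem to $\theta^{cp^k}$ on each residue class modulo $p^k$. The averages of the right-hand side converge a.s., to a variable with expectation $\int\EE|M_{-L}(\xi u^z)|\,dz$. Therefore
\[
\EE\Big(\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^NY_n\Big|\Big)\le\int_{\ZZ_p}\|M_{-L}(\xi u^z)\|_2\,dz .
\]
The integral tends to $0$ as $L\to\infty$, by dominated convergence. \hfill$\square$

\bigskip

\noindent\textbf{Proof of Proposition \ref{pdich}.} The map $z\mapsto M(\xi u^z)$, with values in $\LL^2$, is bounded and is a pointwise limit of locally constant maps. By Lemma \ref{lleb}, almost every $z_0$ is a Lebesgue point of this map. Fix one at which it does not vanish. Replacing $\xi$ by $\xi u^{z_0}$, we may assume that $M:=M(\xi)\ne0$ and that
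\[
\varepsilon_k:=p^k\int_{p^k\ZZ_p}\|M(\xi u^z)-M\|_2\,dz\to0 .
\]
We must show that $\xi\in W$. Choose $\delta>0$ such that $C=\{|M|>\delta\}$ has positive probability. Note that $C\in\cF_{-\infty}$. We write $\PP_C$, $\EE_C$ and $H_C$ for probability, expectation and entropy under $\PP(\cdot|C)$.

\medskip

\noindent\textit{Step 1: An upper bound on entropy.} There is a constant $c_0=c_0(p,\delta,\PP(C))$ such that, for all $\eta\in K$ and $n\in\ZZ$,
\begin{equation}\label{fano}
H_C\big(Z_n(\eta-\xi)\,\big|\,\cF_n\big)\le c_0\|M(\eta)-M\|_2^{1/2}.
\end{equation}
Indeed, by \eqref{eigen}, the variable $G=e(Z_n(\eta-\xi))M(\eta)/M$, defined on $C$, is $\cF_n$-measurable. Where $|M(\eta)-M|<\delta/p$, it lies within $1/p$ of $e(Z_n(\eta-\xi))$. Distinct $p$-th roots of unity are at least $4/p$ apart. So the root nearest to $G$ identifies $Z_n(\eta-\xi)$, outside an event of $\PP_C$-probability at most $p\|M(\eta)-M\|_2/(\delta\PP(C))$. Fano's inequality \eqref{fanogen} gives \eqref{fano}.

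Let $s=p^k$ and $J\ge1$. Since Haar measure on $s\ZZ_p$ is translation invariant, there is $z=z(k,J)\in s\ZZ_p$ such that
\[
\frac1J\sum_{j=0}^{J-1}\|M(\xi u^{z+sj})-M\|_2\le\varepsilon_k .
\]
Let $\cE$ be the $\FF_p$-span of $\xi u^{z+sj}$, $0\le j<J$. The family $(Z_n(\eta))_{\eta\in\cE}$ is determined by $Z_n(\xi)$ and the $J$ variables $Z_n(\xi u^{z+sj}-\xi)$. By \eqref{fano} and the concavity of the square root,
\begin{equation}\label{upper}
H_C\big((Z_n(\eta))_{\eta\in\cE}\,\big|\,\cF_n\big)\le\log p+c_0J\sqrt{\varepsilon_k}\quad\text{for all }n\in\ZZ .
\end{equation}

\noindent\textit{Step 2: A lower bound on entropy.} Put $w=u-1$, $D=d(q-1)$ and $b=-(q-1)\deg w\ge1$. Then $v=w^DP^b$ satisfies $|v-1|<1$. Take $J=DI$ with $I\ge1$. Because $w^s=u^s-1$, the space $\cE$ contains
\[
\eta_i=\xi u^zw^{sDi}=\xi\,(u^zv^{si})\,P^{-sbi},\qquad0\le i<I .
\]
By \eqref{padic}, $|u^zv^{si}-1|\le q^{-s}$.

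Fix $L\ge1$, and $m\ge0$ with $\xi\in B_m$. Let $k$ be so large that $|\xi|q^{-s}<|P|^{-L}$ and $sb\ge L+m$. With $n_i=-L-sbi$, we then have
\[
\eta_i-\xi P^{-sbi}\in B_{n_i},\qquad\eta_{i'}\in B_{n_i}\ \text{ for }i'>i .
\]
The first relation, together with \eqref{Z1} and \eqref{Z3}, gives $Z_{n_i}(\eta_i)=Z_{-L}(\xi)\circ\theta^{-sbi}$. The second allows us to use Lemma \ref{lchain}.

Let $g_L$ be the Shannon entropy of the conditional law of $Z_{-L}(\xi)$ given $\cF_{-L}$. It is a bounded random variable. Since $C\in\cF_{n_i}$, conditional laws given $\cF_{n_i}$ are the same on $C$ under $\PP$ and under $\PP_C$. Hence, for $n=n_I$,
\[
H_C\big((Z_n(\eta))_{\eta\in\cE}\,\big|\,\cF_n\big)\ge\sum_{i=0}^{I-1}H_C\big(Z_{n_i}(\eta_i)\,\big|\,\cF_{n_i}\big)=\sum_{i=0}^{I-1}\EE_C\big(g_L\circ\theta^{-sbi}\big).
\]
Compare with \eqref{upper}, divide by $I$, and let $I\to\infty$ with $k$ fixed. As $\theta^{sb}$ is ergodic, we get
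\[
\EE g_L\le c_0D\sqrt{\varepsilon_k}.
\]
Letting $k\to\infty$ gives $g_L=0$ a.s. So $Z_{-L}(\xi)$ is $\cF_{-L}$-measurable for every $L\ge1$. By \eqref{Z2}, $\xi\in W$. \hfill$\square$

\begin{remark}\label{rerg}
Ergodicity was used only for the maps $\theta^{bp^k}$. Since the eigenvalues of $\theta$ form a group, it is enough that $\theta^{bp}$ be ergodic. Also, any positive integers $m,c,D,b$ with $|u-1|<1$ and $|v-1|<1$ can be used above. For $P=t$ and $\beta=t+1$ all four may be taken equal to $1$, so that ergodicity of $T_t^p$ can replace total ergodicity.
\end{remark}

\noindent\textbf{Proof of Proposition \ref{prat}.} If $U$ is associated with $\xi\in S$, then $U\circ\theta^j$ is associated with $P^j\xi$. So $S$ is an $\FF_p[P,P^{-1}]$-module. For $A\in R$ we have $Z_n(A)=Z_0(A)$ when $n\le0$. Hence $R\subset S$, with $U=Z_0(A)$.

Let $r'=\dim_{K_P}K/W$. The case $r'=0$ is trivial, so we assume $r'\ge1$. We shall prove the following assertion:
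\begin{equation}\label{rank}
\begin{gathered}
\text{if $\xi_1,\dots,\xi_\rho\in S$ are linearly independent}\\
\text{over $\FF_p(P)$ modulo $W$, then $\rho\le r'$.}
\end{gathered}
\end{equation}
Suppose that $\rho>r'$. Multiplying by a power of $P$, we may assume that all $\xi_i\in B_1$. For $J\ge1$, let $\cE\subset B_J$ be the $\FF_p$-span of the elements $P^j\xi_i$ and $P^ja$, where $0\le j<J$, $i\le\rho$ and $a\in\cA$. Write $\mathcal Z_n=(Z_n(\zeta))_{\zeta\in\cE}$.

\medskip

\noindent\textit{Step 1: An upper bound on entropy.} Let $\mathbf U$ be the finite-valued variable listing the variables $U$ associated with the $\xi_i$ and with the $a\in\cA$. Given $\cF_n$, the family $\mathcal Z_n$ is determined by $\mathbf U\circ\theta^j$, $0\le j<J$. By \eqref{KS}, uniformly in $n$,
\begin{equation}\label{upper2}
H(\mathcal Z_n|\cF_n)\le Jh+o(J).
\end{equation}

\noindent\textit{Step 2: A lower bound on entropy.} The function $\varphi_L(\eta)=H(Z_{-L}(\eta)|\cF_{-L})$ is locally constant in $\eta$ by \eqref{Z1}, and non-decreasing in $L$ by \eqref{Z2}. For $\eta\notin W$ it is positive when $L$ is large. The set $\Gamma=B_0\setminus(W+B_{-1})$ is compact and disjoint from $W$. So there are $L\ge1$ and $\delta>0$, not depending on $J$, such that $\varphi_L\ge\delta$ on $\Gamma$.

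Denote images in $K/W$ by a bar. The module $\bar B_0$ is free of rank $r'$ over $\FF_p[[1/P]]$, and $\bar B_l=P^l\bar B_0$. Thus each $\bar B_l/\bar B_{l-1}$ has dimension $r'$ over $\FF_p$, and $\bigcap_l\bar B_l=\{0\}$. Now $\bar\cE\subset\bar B_J$ has dimension at least $\rho J$, so
\[
\dim_{\FF_p}(\bar\cE\cap\bar B_0)\ge(\rho-r')J\ge J .
\]
Consequently $\bar\cE$ meets $\bar B_l\setminus\bar B_{l-1}$ for at least $J/r'$ integers $l\le0$. Among them, choose a finite set $\Lambda$ with $\#\Lambda\ge J/(r'L)$ and with mutual distances at least $L$. For $l\in\Lambda$ take $\zeta_l\in\cE$ and $\eta_l\in B_l\setminus(W+B_{l-1})$ with $\zeta_l-\eta_l\in W$.

Let $n=\min\Lambda-L$ and $\mathcal Y=(Z_n(\eta_l))_{l\in\Lambda}$. Since $P^{-l}\eta_l\in\Gamma$, Lemma \ref{lchain} and \eqref{Z3} give
\[
H(\mathcal Y|\cF_n)\ge\sum_{l\in\Lambda}H\big(Z_{l-L}(\eta_l)\,\big|\,\cF_{l-L}\big)\ge\frac{\delta J}{r'L}.
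\]
The family $\mathcal Y$ is $\cF_0$-measurable. It is also determined by $\mathcal Z_n$ and $\cF_n$, because $\zeta_l-\eta_l\in W$. Therefore
\[
H(\mathcal Z_n|\cF_n)\ge H(\mathcal Y|\cF_n)+H(\mathcal Z_n|\cF_0)=H(\mathcal Y|\cF_n)+H(\mathcal Z_0|\cF_0).
\]
For $j\ge0$ and $a\in\cA$ we have $Z_0(P^ja)=Z_0(a)\circ\theta^j$. So, by \eqref{Z4}, $\mathcal Z_0$ determines $X_1,\dots,X_J$, and $H(\mathcal Z_0|\cF_0)\ge Jh$. For large $J$ this contradicts \eqref{upper2}, and \eqref{rank} is proved.

\medskip

\noindent\textit{Step 3: Conclusion.} Choose $r'$ elements of $\cA$ that form a $K_P$-basis modulo $W$. By \eqref{rank}, every element of $S$ lies in their $\FF_p(P)$-span modulo $W$. Hence $S\subset W+\FF_q(t)$.

The same fact shows that the image of $\FF_q(t)$ in $K/W$ has dimension $r'$ over $\FF_p(P)$. Thus $W\cap\FF_q(t)$ has dimension $r-r'=\dim_{K_P}W$. Elements of $\FF_q(t)$ that are independent over $\FF_p(P)$ remain so over $K_P$, since $\FF_q(t)$ and $K$ have a common basis. So $W\cap\FF_q(t)$ spans $W$ and, after clearing denominators, so does $W\cap R$.

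Finally, if $A\in W\cap R$, then $\pair{A}{X}=Z_n(A)$ is $\cF_n$-measurable for all $n\le0$. It therefore generates a process of zero entropy. When $\mu$ is non-degenerate this forces $A=0$. \hfill$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{th2}.} Assume (ii). The field $K_P(Q^m)$ is finite-dimensional over $K_P$, hence closed, and it contains the dense subfield $\FF_q(t)$. So it equals $K$, and (i) follows from Theorem \ref{th1}(a).

For the other assertions we use a simple observation. If $x$ is normal in base $Q$, then every limit point $\nu$ of the empirical measures of $(T_Q^{mn}x)_{n\ge 1}$ satisfies $\nu\le m\lambda$. In particular,
\begin{equation}\label{obs}
\begin{gathered}
\text{a compact set $G$ with $\lambda(G)=0$ and $T_Q^mG\subset G$}\\
\text{contains no point that is normal in base $Q$.}
\end{gathered}
\end{equation}

Suppose that $Q^m=P^c$. Let $\mu$ have iid digits in base $P$, with a non-uniform law of full support. Almost every point is then generic for $\mu$ under $T_Q^m$, and $\mu$ is singular to $\lambda$. So (i) fails.

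Suppose next that $\FF_p(P,Q^m)$ has degree $r'<r$ over $\FF_p(P)$. The ring $\FF_p[P,Q^m]\subset R$ is a free $\FF_p[P]$-module, with a basis $A_1,\dots,A_{r'}$. The $K_P$-span $\mathcal V$ of this basis is a proper subspace of $K$, stable under multiplication by $Q^m$. Since $K_P=\FF_p[P]+P^{-1}\FF_p[[1/P]]$, the image $G$ of $\mathcal V$ in $\TT$ is the range of the continuous map
\[
(y_1,\dots,y_{r'})\mapsto\Big\{\sum_iA_iy_i\Big\},\qquad y_i\in P^{-1}\FF_p[[1/P]] .
\]
So $G$ is as in \eqref{obs}. This map has countable fibres and intertwines the shift on the digits of the $y_i$ with $T_P$. The image $\mu$ of Haar measure is thus a non-trivial factor of a Bernoulli shift. It is totally ergodic, has positive entropy and is carried by $G$. Again (i) fails.

The last assertion comes from the Frobenius subgroups familiar from \cite{KS}. Let $\nu$ be the image of $\lambda$ under $x\mapsto x^p$. This map is injective and intertwines $T_P$ with $T_P^p$, so $\nu$ is $T_P^p$-ergodic and has positive entropy. Hence $\mu=p^{-1}\sum_{i=0}^{p-1}T_P^i\nu$ is $T_P$-invariant, ergodic and of positive entropy. It is carried by the compact set $G=\bigcup_{i=0}^{p-1}T_P^i\{x^p:x\in\TT\}$. This set is $\lambda$-null, because the $p$-th powers form a subgroup of infinite index in $K$. Since $T_Q^pG\subset G$, \eqref{obs} applies. \hfill$\square$

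\bigskip

\noindent\textbf{Proof of Theorem \ref{th3}.} Suppose that $M(\xi)\ne0$. As $\cF_{-\infty}$ is trivial, $M(\xi)^p$ is a non-zero constant. So $M(\xi)=\kappa\,e(-U)$ for a constant $\kappa\neq0$ and an $\FF_p$-valued variable $U$. By \eqref{eigen}, $\xi\in S$. Proposition \ref{prat} gives $W=\{0\}$ and then $\xi\in\FF_q(t)$. We have shown that
\[
M(\xi)=0\quad\text{for every }\xi\notin\FF_q(t).
\]

There are countably many polynomials $Q$, so it suffices to treat one. If $Q^m=P^c$, apply Proposition \ref{pmart} with $u=1$ to $\xi=A\gamma Q^i$, for $A\in R\setminus\{0\}$ and $0\le i<m$. Weyl's criterion shows that $\gamma x$ is almost surely normal in base $Q$. If $Q$ is multiplicatively independent of $P$, the same conclusion follows from Theorem \ref{th1}(b), since completely positive entropy implies total ergodicity. \hfill$\square$

\section{Examples}\label{sex}

\subsection{Independent digits}

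We begin with the analogue of the theorem of Cassels and Schmidt. No condition on fields is needed.

\begin{corollary}
Let $(X_j)_{j\ge1}$ be iid in $\cA$, with a non-uniform law whose support is not contained in a coset of a proper subgroup of $\cA$. Put $X=\sum_{j\ge1}X_jP^{-j}$. Almost surely, $X$ is normal in exactly those non-constant polynomial bases that are multiplicatively independent of $P$. For each $\gamma\notin\FF_q(t)$, the series $\gamma X$ is almost surely normal in all non-constant polynomial bases.
\end{corollary}

\noindent\textbf{Proof.} The law of $X$ has completely positive entropy. Let $A\in R\setminus\{0\}$ have leading term $aP^j$ in base $P$. Then $\pair{A}{X}$ is the sum of $\pair{a}{X_{j+1}/P}$, which is not constant, and of a function of $X_1,\dots,X_j$. So the law of $X$ is non-degenerate, and Theorems \ref{th1} and \ref{th3} apply. Dependent bases are excluded as in the proof of Theorem \ref{th2}. \hfill$\square$

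\subsection{Linear cellular automata}

Let $\sigma$ be the shift on $\FF_p^{\ZZ}$, and let $\Phi=\sum_j\phi_j\sigma^j$ be a finite sum with at least two non-zero coefficients $\phi_j\in\FF_p$.

\begin{corollary}\label{cca}
Let $\nu$ be a $\sigma$-invariant, totally ergodic probability of positive entropy. For $\nu$-almost every $x$, the empirical measures $N^{-1}\sum_{n=1}^N\delta_{\Phi^nx}$ converge to the uniform Bernoulli measure.
\end{corollary}

\noindent\textbf{Proof.} After reflecting $\ZZ$ if necessary, we may assume that $\phi_j\ne0$ for some $j>0$. Take $q=p$, $P=t$, $\PP=\nu$ and $\beta=\sum_j\phi_jt^j$. No power of $\beta$ is a monomial, so the hypotheses of Theorem \ref{th1}(a) hold. To a non-trivial character $\chi(x)=e(\sum_ja_jx_j)$ associate $\xi=\sum_ja_jt^{j-1}$. Then
\[
\chi(\Phi^nx)=V_n\,e\big(\pair{\xi\beta^n}{X}\big),
\]
where $V_n$ has modulus one and depends only on $(x_j)_{j\le0}$. The result follows from \eqref{weyl}. \hfill$\square$

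\medskip

Thus each typical orbit is randomized, without any assumption on the decay of correlations or of Fourier coefficients. By Remark \ref{rerg}, for $\Phi=1+\sigma$ it suffices that $\nu$ have positive entropy and be ergodic for $\sigma^p$.

\subsection{Some pairs of polynomials}

Let $q=p$ and $P=t^2$. If $p$ is odd and $Q=t^2+t$, no power of $Q$ is an even function of $t$, so condition (ii) of Theorem \ref{th2} holds. For $Q=t^2+1$ it fails, although $P$ and $Q$ are coprime. For $Q=t^3+t$ we have $\FF_p(P,Q)=\FF_p(t)$ but $Q^2\in\FF_p(P)$, so the powers $m>1$ have to be taken into account. If $p=2$, condition (ii) fails for every $Q$, since $P$ and $Q^2$ are both squares.

\subsection{A dilation that is not normal}\label{sdil}

Take $q=p$ and $P=t$. Let $\alpha$ be an irrational real number, let $y$ be uniform on $\mathbb R/\ZZ$, and let $(\epsilon_j)$ be iid, uniform on $\FF_p$ and independent of $y$. Put
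\[
X_j=\epsilon_j\mathbf 1_{[0,1/10]}(y+j\alpha).
\]
This process is totally ergodic, being a factor of the product of an irrational rotation and a Bernoulli shift. For $A\ne0$, the variable $\pair{A}{X}$ has entropy at least $(\log p)/10$ given $y$ and $X_1,\dots,X_{\deg A}$. So the law of $X$ is non-degenerate.

Choose positive integers $n_1<n_2<\cdots$ with gaps tending to infinity, such that each $n_i\alpha$ is within $1/10$ of an integer. The series $\gamma=\sum_it^{-n_i}$ is not rational. The $j$-th digit of $\gamma X$ is $\sum_{i:\,n_i<j}X_{j-n_i}$, and it vanishes unless $y+j\alpha\in[-1/10,2/10]$ modulo $1$. The digit $0$ therefore has lower frequency at least $7/10$, and $\gamma X$ is not normal in base $t$.

\section{Appendix}

\subsection{Facts from ergodic theory}

We use the following standard results on a finite-valued stationary process $(X_j)_{j\in\ZZ}$ of entropy $h$; see \cite{Gl}. The $\sigma$-field $\cF_{-\infty}$ is the Pinsker $\sigma$-field: a finite-valued variable generates a process of zero entropy if and only if it is $\cF_{-\infty}$-measurable. For iid sequences it is trivial, and its triviality implies total ergodicity. Entropy, total ergodicity and completely positive entropy pass to natural extensions. By the Kolmogorov--Sinai theorem, every finite-valued function $\mathbf U$ of the process satisfies
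\begin{equation}\label{KS}
H(\mathbf U,\mathbf U\circ\theta,\dots,\mathbf U\circ\theta^{J-1})\le Jh+o(J).
\end{equation}

We also use Fano's inequality. If an $\FF_p$-valued variable $U$ differs from a $\mathcal G$-measurable one with probability $\varepsilon$, then
\begin{equation}\label{fanogen}
H(U|\mathcal G)\le-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)+\varepsilon\log p\le(2+\log p)\sqrt\varepsilon .
\end{equation}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lleb}
Let $f$ be a bounded Borel map from $\ZZ_p$ to a separable Hilbert space. For almost every $z_0$,
\[
p^k\int_{z_0+p^k\ZZ_p}\|f(z)-f(z_0)\|\,dz\to0\quad\text{as }k\to\infty.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $(f_i)$ be a dense sequence. Apply the martingale convergence theorem to each function $\|f-f_i\|$. For almost every $z_0$ and every $i$, the upper limit of the above expression is at most $2\|f(z_0)-f_i\|$. \hfill$\square$

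\begin{lemma}\label{lchain}
Let $C\in\cF_{-\infty}$ with $\PP(C)>0$. Let $n_0>\dots>n_{I-1}\ge n$ be integers, and let $\eta_0,\dots,\eta_{I-1}\in K$ satisfy $\eta_{i'}\in B_{n_i}$ whenever $i'>i$. Then
\[
H_C\big((Z_n(\eta_i))_{0\le i<I}\,\big|\,\cF_n\big)\ge\sum_{i=0}^{I-1}H_C\big(Z_{n_i}(\eta_i)\,\big|\,\cF_{n_i}\big).
\]
\end{lemma}

\noindent\textbf{Proof.} By the chain rule, the left-hand side is the sum over $i$ of the entropies of $Z_n(\eta_i)$ given $\cF_n$ and $(Z_n(\eta_{i'}))_{i'>i}$. By \eqref{Z1}, this conditioning is contained in $\cF_{n_i}$. So the $i$-th term is at least $H_C(Z_n(\eta_i)|\cF_{n_i})$, which equals $H_C(Z_{n_i}(\eta_i)|\cF_{n_i})$ by \eqref{Z2}. \hfill$\square$

\end{document}
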